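\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spann}{span}

\begin{document}
\title[Hypersurfaces with two principal curvatures: a short proof]{A short proof of the classification of real hypersurfaces with two principal curvatures in complex projective and hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Vidal-Casti\~neira described the non-Hopf real hypersurfaces with two principal curvatures in $\C P^2$ and $\C H^2$ in terms of polar actions of cohomogeneity two. We give a short proof of their theorem that uses no classification result.

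An adapted frame of such a hypersurface is the product of the exponential of a purely imaginary matrix and a real matrix. The first factor gives the group, the second gives the generating curve, and complex conjugation shows that the action is polar.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:intro}

A real hypersurface of a K\"ahler manifold carries a distinguished tangent direction, obtained by applying the complex structure $J$ to a unit normal vector $\xi$. The hypersurface is called \emph{Hopf} at a point if $J\xi$ is a principal curvature vector there. In the complex projective and hyperbolic spaces $\C P^n$ and $\C H^n$, many natural assumptions on the shape operator force the Hopf condition; see the survey by Niebergall and Ryan~\cite{NR97}.

For $n\geq 3$, one such assumption is to have \emph{two principal curvatures}, that is, exactly two distinct ones at each point. These are then even constant, by results of Cecil and Ryan~\cite{CR82} and Montiel~\cite{Mo85}. Question~9.2 in~\cite{NR97} asked whether other examples exist for $n=2$. They do: they were found and classified by D\'{\i}az-Ramos, Dom\'{\i}nguez-V\'azquez and Vidal-Casti\~neira~\cite{DDV17} and, independently, by Ivey and Ryan~\cite{IR16}. Our purpose is to give a simpler proof of the Main Theorem of~\cite{DDV17}.

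Let $\bar M^2(c)$ be $\C P^2$ or $\C H^2$, with constant holomorphic curvature $c\neq 0$. A proper isometric action of a Lie group $H$ on $\bar M^2(c)$ is \emph{polar} if some totally geodesic submanifold $\Sigma$, called a \emph{section}, meets every orbit and is perpendicular to the orbits wherever it meets them. The points of the principal orbits are called \emph{regular}, and the codimension of these orbits is the \emph{cohomogeneity}. If $\gamma$ is a curve, $H\cdot\gamma$ stands for the union of the orbits through its points.

\begin{maintheorem}
The following statements hold for every $c\neq 0$.
\begin{enumerate}[\rm (i)]
\item Let $H$ act polarly on $\bar M^2(c)$ with cohomogeneity two and section $\Sigma$. Let $p\in\Sigma$ be regular and let $w\in T_p\Sigma$ be a unit vector. Up to restriction of their domains, precisely two unit speed curves $\gamma_1,\gamma_2\colon(-\epsilon,\epsilon)\to\Sigma$ start at $p$ with velocity $w$ and generate a real hypersurface $H\cdot\gamma_j$ with two principal curvatures.

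For each $p$, and for all $w$ with at most six exceptions, both hypersurfaces are nowhere Hopf if $\epsilon$ is small, and neither of their principal curvatures is constant.

\item A real hypersurface of $\bar M^2(c)$ that has two principal curvatures and is nowhere Hopf is locally congruent to an open part of one of the hypersurfaces in~{\rm (i)}.
\end{enumerate}
\end{maintheorem}

The second paragraph of~(i) gives a precise form to the genericity assertion of~\cite{DDV17}. In~(ii) there is no need to assume that the principal curvatures are nonconstant.

The proof of~(ii) in~\cite{DDV17} starts by computing the Levi-Civita connection of the hypersurface, which turns out to be foliated by flat Lagrangian surfaces with parallel mean curvature. Each leaf is identified with an orbit of a polar action by means of classification results of Ogata, Kenmotsu--Masuda, Kenmotsu--Zhou and Hirakawa, and a polarity criterion from~\cite{BD13}. An equidistance argument then shows that one action serves for all leaves. The proof of~(i) in~\cite{DDV17} also uses the classifications of polar actions~\cite{PT99},~\cite{BD13} and of hypersurfaces with two constant principal curvatures. Ivey and Ryan~\cite{IR16} work with exterior differential systems. They show that the leaves are homogeneous, and describe the hypersurfaces by the solutions of a system of ordinary differential equations rather than by polar actions.

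We do not identify the leaves, nor compare them with one another. Instead, we show that an adapted frame of the hypersurface, lifted to $\C^3$, is given in suitable coordinates by
\[
e^{i(xB_1+yB_2)}E(t),
\]
where $B_1$ and $B_2$ are commuting \emph{real} matrices and $E(t)$ is a \emph{real} matrix. The first factor is a group that sweeps out the whole hypersurface from a curve. Complex conjugation inverts the elements of this group and fixes the curve, and it follows in a few lines that the real points of $\bar M^2(c)$ form a section. The argument is the same for both signs of $c$. Apart from elementary Riemannian geometry, the entire proof relies only on the fundamental equations of submanifolds, the slice theorem, and the Hopf fibration.

Several ingredients come from earlier work. The construction by an ordinary differential equation, the use of the Ricci equation to obtain non-Hopf examples, and the frame of Section~\ref{sect:setup} are taken from~\cite{DDV17}. Section~\ref{sect:Levi-Civita} condenses calculations of~\cite{DDV17} and~\cite{IR16}. Both papers exploit the integrability condition for the double principal curvature, and the way we control the simple one, which avoids the Gauss equation, corresponds to a step in~\cite[Section~5]{IR16}. Horizontal lifts of Lagrangian submanifolds are a standard tool~\cite{Re85}, and a description of the individual leaves in $\C H^2$ by two commuting matrices, due to Hirakawa, is quoted in~\cite[\S2.1]{DDV17}. Antiholomorphic involutions were used by Podest\`a and Thorbergsson~\cite{PT02} in proving the polarity of torus actions on compact K\"ahler manifolds.

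The examples are constructed in Section~\ref{sect:construction}. Section~\ref{sect:setup} fixes the adapted frame, Section~\ref{sect:Levi-Civita} computes the derivatives that we need, and Section~\ref{sect:integration} integrates them. The proof is completed in Section~\ref{sect:proof}.

\section{Construction of the examples}\label{sect:construction}

We put $k=c/4$, and write $\langle\,\cdot\,,\,\cdot\,\rangle$ and $\bar\nabla$ for the metric and the Levi-Civita connection of $\bar M^2(c)$. Its curvature tensor $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$ is
\[
\bar R(X,Y)Z=k\bigl(\langle Y,Z\rangle X-\langle X,Z\rangle Y+\langle JY,Z\rangle JX-\langle JX,Z\rangle JY-2\langle JX,Y\rangle JZ\bigr).
\]
In this section $H$ acts polarly with cohomogeneity two and section $\Sigma$.

\subsection{Principal orbits of polar actions}

Let $p\in\Sigma$ be regular and $N=H\cdot p$. The normal space of $N$ at $p$ is $T_p\Sigma$. Each $\xi\in T_p\Sigma$ extends to an $H$-equivariant normal field along $N$, whose shape operator we call $S_\xi$. If $X$ is a Killing field induced by $H$, equivariance gives $\bar\nabla_X\xi=\bar\nabla_\xi X$ at $p$. This vector is perpendicular to $\Sigma$, because $X$ is a normal field along the totally geodesic surface $\Sigma$. We recover the well-known fact that equivariant normal fields are parallel in the normal bundle:
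\begin{equation}\label{eq:parallel}
\bar\nabla_X\xi=-S_\xi X\qquad\text{for all }X\in TN.
\end{equation}

The next lemma is all we need to know about the orbits. Its first assertion is known (see~\cite{PT99} and~\cite[Proposition~2.4]{DDK17}), but we include a direct proof.

\begin{lemma}\label{lemma:orbit}
If $\{w,\xi\}$ is an orthonormal basis of $T_p\Sigma$, then $\{Jw,J\xi\}$ is an orthonormal basis of $T_pN$, and $[S_\xi,S_w]\neq 0$. In particular, $S_\xi$ has two distinct eigenvalues.
\end{lemma}

\begin{proof}
By~\eqref{eq:parallel} the normal bundle of $N$ is flat, so the Ricci equation is
\begin{equation}\label{eq:Ricci}
\langle[S_\xi,S_w]X,Y\rangle=-\langle\bar R(X,Y)\xi,w\rangle.
\end{equation}
As $\Sigma$ is totally geodesic, $\bar R(w,\xi)\xi=k(w-3\langle Jw,\xi\rangle J\xi)$ is tangent to $\Sigma$. Hence either $\langle Jw,\xi\rangle=0$ or $w=\pm J\xi$. In the first case $Jw$ and $J\xi$ span $T_pN$, and~\eqref{eq:Ricci} gives $\langle[S_\xi,S_w]J\xi,Jw\rangle=k\neq0$, as claimed.

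It remains to exclude the second case, in which $N$ is a complex curve. Then $S_{J\xi}=JS_\xi$, and since this operator is symmetric, $S_\xi$ anticommutes with $J$. So $S_\xi$ has eigenvalues $\pm\lambda$, constant along $N$ by equivariance, and $[S_\xi,S_{J\xi}]=-2\lambda^2J$. Now~\eqref{eq:Ricci} gives $\lambda^2=-k\neq 0$. Take a local orthonormal frame $\{X,Y\}$ of $N$ with $S_\xi X=\lambda X$ and $S_\xi Y=-\lambda Y$. Since $\bar R(X,Y)\xi$ is normal to $N$ and $\xi$ is parallel, the Codazzi equation says that $(\nabla^N_XS_\xi)Y=(\nabla^N_YS_\xi)X$, where $\nabla^N$ is the connection of $N$. That is,
\[
-2\lambda\nabla^N_XY=2\lambda\nabla^N_YX.
\]
One side is a multiple of $X$ and the other of $Y$, so both vanish. The frame is therefore parallel and $N$ is flat. But by the Gauss equation $N$ has curvature $4k-2\lambda^2=6k\neq0$, a contradiction.
\end{proof}

\subsection{Construction}

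Orient $\Sigma$ near $p$, and let $v\mapsto v^\perp$ be the positive rotation by a right angle. For a unit vector $v$ tangent to $\Sigma$ near $p$, let $\lambda_1(v)<\lambda_2(v)$ be the eigenvalues of $S_{v^\perp}$. They are distinct by Lemma~\ref{lemma:orbit}, and hence smooth in $v$.

Let $\gamma\colon(-\epsilon,\epsilon)\to\Sigma$ be a unit speed curve with $\gamma(0)=p$ and $\dot\gamma(0)=w$. For small $\epsilon$, the slice theorem shows that $H\cdot\gamma$ is a hypersurface, with an equivariant unit normal field $\xi$ that extends $\dot\gamma^\perp$. By~\eqref{eq:parallel}, its shape operator agrees with $S_\xi$ on the tangent spaces of the orbits. The remaining direction $\dot\gamma$ is then principal as well, and the principal curvatures at every point of $H\cdot\gamma(t)$ are
\[
\lambda_1(\dot\gamma(t)),\qquad\lambda_2(\dot\gamma(t)),\qquad\langle\bar\nabla_{\dot\gamma}\dot\gamma,\dot\gamma^\perp\rangle(t).
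\]
Thus $H\cdot\gamma$ has two principal curvatures if and only if
\begin{equation}\label{eq:curve}
\bar\nabla_{\dot\gamma}\dot\gamma=\lambda_j(\dot\gamma)\,\dot\gamma^\perp
\end{equation}
for some $j\in\{1,2\}$, which by continuity does not depend on $t$. For each $j$, equation~\eqref{eq:curve} defines a smooth vector field on the unit tangent bundle, and so it has a unique local solution $\gamma_j$ with the given initial data. The curves $\gamma_1$ and $\gamma_2$ differ, since their curvatures at $p$ do.

By Lemma~\ref{lemma:orbit}, $H\cdot\gamma_j$ is Hopf at $p$ exactly when $w$ is a zero of the homogeneous cubic polynomial
\[
\psi(v)=\langle S_{v^\perp}J(v^\perp),Jv\rangle,\qquad v\in T_p\Sigma.
\]
If $\psi(w)=\psi(w^\perp)=0$, then $S_{w^\perp}$ and $S_w$ are both diagonal in the basis $\{Jw,J(w^\perp)\}$ and so commute, contrary to Lemma~\ref{lemma:orbit}. Hence $\psi\not\equiv0$, and $\psi$ vanishes on at most three lines. Being non-Hopf is an open and $H$-invariant condition, so we have obtained the following.

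\begin{theorem}\label{th:construction}
For each regular $p\in\Sigma$ and each unit $w\in T_p\Sigma$, precisely two germs of unit speed curves in $\Sigma$ with initial data $(p,w)$ generate a hypersurface with two principal curvatures. For fixed $p$ and all but at most six $w$, both hypersurfaces are nowhere Hopf if the curves are short enough.
\end{theorem}

\begin{remark}
In the arXiv version of~\cite{DDV17} the function $\psi$ is treated as linear, which would leave only two exceptional vectors; this does not affect the theorem stated there. Six do occur for the standard torus action on $\C P^2$ at $p=[1:1:1]$. Indeed, $\psi$ is odd, and it is invariant under the rotation of order three induced by a cyclic permutation of the coordinates.
\end{remark}

\begin{remark}
One may also call a point regular when its orbit has maximal dimension. The calculations above involve only elements of $H$ near the identity, so they remain valid with this definition if $H\cdot\gamma$ is regarded as an immersed hypersurface.
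\end{remark}

\section{Setup}\label{sect:setup}

From here on, $M$ is any nowhere Hopf real hypersurface with two principal curvatures, and we work near a point $p\in M$. Let $\xi$ be a unit normal field, $S=-\bar\nabla\xi$ the shape operator, and $\nabla$ the Levi-Civita connection of $M$. Let $\alpha$ be the simple principal curvature, $\beta$ the double one, and $\delta=\alpha-\beta\neq0$. These functions and the corresponding eigenspaces are smooth.

Both components of $J\xi$ in the eigenspaces are nonzero. Hence $J\xi=aU+bV$, where $U$ and $V$ are unit fields with $SU=\alpha U$ and $SV=\beta V$, and $a=\cos\phi$, $b=\sin\phi$ for a smooth function $\phi$ with values in $(0,\pi/2)$. The unit field $bU-aV$ is orthogonal to $\xi$ and $J\xi$. Therefore $A=-J(bU-aV)$ completes $\{U,V\}$ to an orthonormal frame of $M$, $SA=\beta A$, and
\begin{equation}\label{eq:J}
J\xi=aU+bV,\quad JA=bU-aV,\quad JU=-bA-a\xi,\quad JV=aA-b\xi.
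\end{equation}
For $X$ tangent to $M$ we have $\bar\nabla_XJ\xi=-JSX$. Differentiating $\langle J\xi,U\rangle=\cos\phi$ and $\langle J\xi,A\rangle=0$, we get
\begin{align}
X\phi&=\langle SX,A\rangle-\langle\nabla_XU,V\rangle,\label{eq:dphi}\\
\langle\nabla_XA,J\xi\rangle&=-\langle SX,JA\rangle.\label{eq:dA}
\end{align}

\section{The covariant derivative of $A$}\label{sect:Levi-Civita}

We now show that the derivatives of $A$ and $\xi$ are governed by functions of a single variable.

\begin{proposition}\label{prop:local}
Near $p$, the field $A$ is the gradient of a function $t$ with $t(p)=0$, and $\alpha$, $\beta$, $\phi$ are functions of $t$. Moreover, $\nabla_AA=0$ and
\begin{equation}\label{eq:nablaA}
\nabla_UA=\frac ba\Bigl(\frac k\delta-\alpha\Bigr)U-\frac k\delta V,\qquad
\nabla_VA=-\frac k\delta U+\frac ab\Bigl(\frac k\delta+\beta\Bigr)V.
\end{equation}
\end{proposition}

\begin{proof}
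The Codazzi equation of $M$ is
\[
(\nabla_XS)Y-(\nabla_YS)X=k\bigl(\langle Y,J\xi\rangle JX-\langle X,J\xi\rangle JY+2\langle JX,Y\rangle J\xi\bigr).
\]
Since $SY=\beta Y+\delta\langle Y,U\rangle U$, we have $(\nabla_XS)Y\equiv(X\beta)Y+\delta\langle Y,U\rangle\nabla_XU$ modulo $U$. Put $f=(U\beta)/\delta$. By~\eqref{eq:J}, the components orthogonal to $U$ of the Codazzi equation for the pairs $(V,A)$, $(V,U)$ and $(A,U)$ give
\begin{gather}
V\beta=0,\qquad A\beta=-3kab,\label{eq:beta}\\
\nabla_VU=fV+\frac k\delta A,\qquad\nabla_AU=fA+\frac{k(3b^2-1)}\delta V.\label{eq:nablaU}
\end{gather}
By~\eqref{eq:dA}, $\nabla_AA$ is orthogonal to $J\xi$, so it is a multiple of $JA$. Its $U$-component is $-f$ by~\eqref{eq:nablaU}. From this and~\eqref{eq:dphi},
\begin{equation}\label{eq:phi}
\nabla_AA=-fU+\frac{a}{b}fV,\qquad V\phi=-f,\qquad A\phi=\beta+\frac{k(1-3b^2)}\delta.
\end{equation}

We claim that $f=0$. By~\eqref{eq:nablaU} and~\eqref{eq:phi}, the $U$-component of $[V,A]$ is $k(3b^2-2)/\delta$ and its $A$-component is $af/b$. Hence the identity $[V,A]\beta=V(A\beta)-A(V\beta)$ becomes
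\[
k(3b^2-2)f-3ka^2f=3k(a^2-b^2)f,
\]
that is, $(3a^2-1)f=0$. On the open set where $f\neq0$ the angle $\phi$ is then constant, and so $f=-V\phi=0$ there. This proves the claim.

Consequently, $\nabla_AA=0$ and $d\beta=-3kab\,\theta$, where $\theta=\langle A,\cdot\,\rangle$. The first equation gives $d\theta(A,\cdot\,)=0$. The second shows that $\ker\theta$ is integrable, so $d\theta(U,V)=0$. Thus $\theta=dt$ near $p$, with $t(p)=0$, and we shrink $M$ to a coordinate cube having $t$ as one of its coordinates.

Now $\beta$ is a function of $t$, and hence so is $\beta'=-\frac{3k}2\sin2\phi$. The level sets of $t$ are connected, so $\phi$ is a function of $t$ too, and then so is $\phi'-\beta=k(1-3b^2)/\delta$. It follows that $U\delta=V\delta=0$ wherever $3b^2\neq1$. Such points are dense: if $3b^2=1$ on an open set, then $\beta=\phi'=0$ on it, whereas $\beta'\neq0$. Therefore $\delta$ and $\alpha$ are functions of $t$.

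Finally, $d\theta=0$ and~\eqref{eq:nablaU} give $\langle\nabla_UA,V\rangle=\langle\nabla_VA,U\rangle=-k/\delta$. The other two coefficients in~\eqref{eq:nablaA} follow from~\eqref{eq:dA} with $X=U$ and $X=V$.
\end{proof}

The following consequence is needed only for part~(i) of the Main Theorem.

\begin{lemma}\label{lemma:nonconstant}
Neither $\alpha$ nor $\beta$ is constant on a nonempty open subset of $M$.
\end{lemma}

\begin{proof}
For $\beta$ this is clear from~\eqref{eq:beta}. The $U$-component of the Codazzi equation for $(A,U)$ is $A\alpha+\delta\langle\nabla_UA,U\rangle=3kab$, which by~\eqref{eq:nablaA} means
\begin{equation}\label{eq:alpha}
\alpha'=\frac ba\bigl(k(2-3b^2)+\alpha\delta\bigr).
\end{equation}
Suppose that $\alpha$ is constant on an interval, so that $k(2-3b^2)+\alpha\delta=0$ there. Differentiating this relation gives $\phi'=\alpha/2$, while inserting it in~\eqref{eq:phi} gives $\phi'=-\delta-k/\delta$. Hence $\delta^2+\alpha\delta/2+k=0$. Then $\delta$ is constant, and so is $\beta$, a contradiction.
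\end{proof}

\begin{remark}
The formulas for $\beta'$, $\phi'$ and $\alpha'$ in~\eqref{eq:beta}, \eqref{eq:phi} and~\eqref{eq:alpha} form the system of differential equations in~\cite[Remark~1.1]{DDV17}.
\end{remark}

\section{Integration along two perpendicular distributions}\label{sect:integration}

In this section we integrate the frame $\{A,\xi\}$, first along $\spann\{U,V\}$ and then along $\R A$.

Rescale the metric so that $k=\pm1$. Let $G$ be the group of complex matrices that preserve the Hermitian form $(z,\zeta)=kz_0\bar\zeta_0+z_1\bar\zeta_1+z_2\bar\zeta_2$ on $\C^3$. We use the standard model (see~\cite[Section~1]{NR97})
\[
\bar M^2(c)=\{z\in\C^3:(z,z)=k\}/U(1),
\]
on which $G$ acts by holomorphic isometries. A representative $z$ of a point identifies the tangent space there with $\{Y\in\C^3:(Y,z)=0\}$, the metric with $\operatorname{Re}(\,\cdot\,,\,\cdot\,)$, and $J$ with multiplication by $i$. A lift $z$ of a curve or surface is \emph{horizontal} if $(dz,z)=0$. Along a horizontal lift, $\bar\nabla$ is the ordinary derivative followed by projection onto the orthogonal complement of $\C z$.

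We denote by $\Sigma$ the set of points that have a real representative. It is a complete totally geodesic surface, $\R P^2$ or $\R H^2$, and it is fixed pointwise by the isometry $\sigma$ induced by complex conjugation.

\begin{proposition}\label{prop:parametrization}
After moving $M$ by an element of $G$, the integral curve $\gamma$ of $A$ with $\gamma(0)=p$ lies in $\Sigma$, and a neighborhood of $p$ in $M$ is parametrized by
\begin{equation}\label{eq:parametrization}
(x,y,t)\mapsto e^{i(xB_1+yB_2)}\gamma(t),
\end{equation}
where $B_1$ and $B_2$ are commuting real matrices and $e^{i(xB_1+yB_2)}\in G$ for all $x,y\in\R$.
\end{proposition}

\begin{proof}
If $z$ represents a point of $M$, the matrix $F$ with columns $z$, $A$, $\xi$ belongs to $G$, because $A$ is orthogonal to $\xi$ and $J\xi$. We may thus assume that $F=\id$ for some representative of $p$. Along a horizontal lift of a curve in $M$ with velocity $X$, the columns of $F$ satisfy
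\begin{equation}\label{eq:frame}
\dot z=X,\qquad\dot A=\nabla_XA+\langle SX,A\rangle\xi-k(A,X)z,\qquad\dot\xi=-SX-k(\xi,X)z.
\end{equation}

The surface $L=\{t=0\}$ is tangent to $U$ and $V$, so the K\"ahler form vanishes on it by~\eqref{eq:J}. For any local lift $z$ of $L$, the differential of the imaginary $1$-form $(dz,z)$ is a constant multiple of the K\"ahler form, and hence zero. Multiplying $z$ by a suitable phase, we obtain a horizontal lift of $L$ near $p$ with $F(p)=\id$. By~\eqref{eq:J},
\[
U=i(bA+a\xi),\qquad V=i(-aA+b\xi).
\]
Take $X=U$ or $X=V$ in~\eqref{eq:frame}. Then $\langle SX,A\rangle=0$, the numbers $(A,X)$ and $(\xi,X)$ are imaginary, and $X$, $SX$, $\nabla_XA$ are real combinations of $U$ and $V$. So the three right-hand sides are combinations of $z$, $A$, $\xi$ with imaginary coefficients, and these are constant on $L$ by Proposition~\ref{prop:local}. In other words, on $L$ we have
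\[
dF(U)=iFB_1,\qquad dF(V)=iFB_2,
\]
with constant real matrices $B_1$ and $B_2$. It follows that $F^{-1}dF([U,V])=-[B_1,B_2]$. The right-hand side is real, and the left-hand side is imaginary because $[U,V]$ is tangent to $L$. Hence $[B_1,B_2]=0$.

Now take $X=A$. Along a horizontal lift of an integral curve of $A$ starting on $L$, equations~\eqref{eq:frame} read
\[
\dot F=F\begin{pmatrix}0&-k&0\\1&0&-\beta(t)\\0&\beta(t)&0\end{pmatrix}.
\]
This linear system is real, and it is the same for all these curves. Let $E(t)$ be its solution with $E(0)=\id$. The first column of $E(t)$ is real and represents $\gamma(t)$, so $\gamma$ lies in $\Sigma$.

Starting at $p$, follow $U$ for time $x$, then $V$ for time $y$, and then $A$ for time $t$. This parametrizes a neighborhood of $p$ in $M$. After the first two steps the frame is $e^{ixB_1}e^{iyB_2}=e^{i(xB_1+yB_2)}$, which therefore lies in $G$ for small $x$, $y$, and hence for all $x$, $y$. After the third step the frame is $e^{i(xB_1+yB_2)}E(t)$, and its first column gives~\eqref{eq:parametrization}.
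\end{proof}

\section{Proof of the Main Theorem}\label{sect:proof}

Part~(i) follows from Theorem~\ref{th:construction}, together with Lemma~\ref{lemma:nonconstant} applied to the nowhere Hopf hypersurfaces that it provides.

To prove~(ii), place $M$ as in Proposition~\ref{prop:parametrization}. Let $H$ be the closure, in the isometry group of $\bar M^2(c)$, of the group of isometries induced by the matrices $e^{i(xB_1+yB_2)}$. Then $H$ is a connected abelian Lie group of holomorphic isometries, and it acts properly, with closed orbits. We check that the action is polar with section $\Sigma$, and that $p$ is regular.

Since $B_1$ and $B_2$ are real, $\sigma h\sigma=h^{-1}$ holds for $h=e^{i(xB_1+yB_2)}$, and by continuity for all $h\in H$. Every Killing field $X$ induced by $H$ thus satisfies $\sigma_*X=-X$. As the isometry $\sigma$ fixes $\Sigma$ pointwise, $X$ is perpendicular to $\Sigma$ along $\Sigma$. So the orbits are perpendicular to $\Sigma$ wherever they meet it. The orbit $H\cdot p$ contains a surface by~\eqref{eq:parametrization}; hence it has dimension two, and its normal space at $p$ is $T_p\Sigma$.

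Given any other orbit, let $\rho$ be a shortest geodesic from $p$ to it. For every $X$ as above, $\langle X,\dot\rho\rangle$ is constant along $\rho$ and vanishes at the endpoint. Hence $\dot\rho(0)\in T_p\Sigma$, and $\rho$ stays in $\Sigma$. Therefore $\Sigma$ meets every orbit, and it is a section.

If $h\in H$ fixes $p$, then it fixes $H\cdot p$ pointwise, because $H$ is abelian. Its differential at $p$ is complex linear and fixes the complex basis $\{U_p,V_p\}$, so $h$ is the identity. Thus $H\cdot p$ is a principal orbit, and the cohomogeneity is two.

Finally, $\gamma$ is a unit speed curve in $\Sigma$ through the regular point $p$. After shortening it, $H\cdot\gamma$ is a hypersurface, and by~\eqref{eq:parametrization} a neighborhood of $\gamma$ in $M$ is an open part of $H\cdot\gamma$. So $H\cdot\gamma$ has two principal curvatures along $\gamma$, and hence everywhere. This means that $\gamma$ is one of the two curves that part~(i) associates with $p$ and $w=A_p$, and~(ii) is proved.\qed

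\begin{thebibliography}{99}

\bibitem{BD13}
J.~Berndt, J.~C.~D\'{\i}az-Ramos, Polar actions on the complex hyperbolic plane, \emph{Ann. Global Anal. Geom.} \textbf{43} (2013), 99--106.

\bibitem{CR82}
T.~E.~Cecil, P.~J.~Ryan, Focal sets and real hypersurfaces in complex projective space, \emph{Trans. Amer. Math. Soc.} \textbf{269} (1982), 481--499.

\bibitem{DDK17}
J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, A.~Kollross, Polar actions on complex hyperbolic spaces, \emph{Math. Z.} \textbf{287} (2017), 1183--1213; arXiv:1208.2823.

\bibitem{DDV17}
J.~C.~D\'{\i}az-Ramos, M.~Dom\'{\i}nguez-V\'azquez, C.~Vidal-Casti\~neira, Real hypersurfaces with two principal curvatures in complex projective and hyperbolic planes, \emph{J. Geom. Anal.} \textbf{27} (2017), 442--465. Our comments and numbering refer to arXiv:1310.0357.

\bibitem{IR16}
T.~A.~Ivey, P.~J.~Ryan, Hypersurfaces in $\C P^2$ and $\C H^2$ with two distinct principal curvatures, \emph{Glasg. Math. J.} \textbf{58} (2016), 137--152; arXiv:1311.1973.

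\bibitem{Mo85}
S.~Montiel, Real hypersurfaces of a complex hyperbolic space, \emph{J. Math. Soc. Japan} \textbf{37} (1985), 515--535.

\bibitem{NR97}
R.~Niebergall, P.~J.~Ryan, Real hypersurfaces in complex space forms, in \emph{Tight and taut submanifolds}, Math. Sci. Res. Inst. Publ. \textbf{32}, Cambridge Univ. Press, 1997, 233--305.

\bibitem{PT99}
F.~Podest\`a, G.~Thorbergsson, Polar actions on rank-one symmetric spaces, \emph{J. Differential Geom.} \textbf{53} (1999), 131--175.

\bibitem{PT02}
F.~Podest\`a, G.~Thorbergsson, Polar and coisotropic actions on K\"ahler manifolds, \emph{Trans. Amer. Math. Soc.} \textbf{354} (2002), 1759--1781; arXiv:math/0011058.

\bibitem{Re85}
H.~Reckziegel, Horizontal lifts of isometric immersions into the bundle space of a pseudo-Riemannian submersion, in \emph{Global differential geometry and global analysis 1984}, Lecture Notes in Math. \textbf{1156}, Springer, 1985, 264--279.

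\end{thebibliography}

\end{document}
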